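\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,array}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\Inndiag}{{\rm Inndiag}}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{cor}[main]{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remk}[conj]{Remark}

\begin{document}

\title[Intersections of nilpotent subgroups in finite groups]{On the intersections of nilpotent subgroups \\ in arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burness and Huang have proved that any two nilpotent subgroups of a finite simple group have conjugates with trivial intersection, confirming a conjecture of Vdovin. We extend this theorem to all finite groups, by showing that the only obstructions come from Sylow subgroups. Let $A,B$ be nilpotent subgroups of a finite group $G$ and, for each prime $p$, let $D_p$ be an intersection of two Sylow $p$-subgroups. We find an element $x \in G$ such that, for every $p$, the Sylow $p$-subgroup of $A \cap B^x$ is conjugate to a subgroup of $D_p$. In particular, if each $O_p(G)$ is an intersection of two Sylow $p$-subgroups, then $A \cap B^x \leqs F(G)$ for some $x$. We also complete the classification of the pairs of nilpotent subgroups of an almost simple group whose conjugates always intersect non-trivially.
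\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $A$ and $B$ be nilpotent subgroups of a finite group $G$. We would like to know how small $A \cap B^x$ can be made by a suitable choice of $x \in G$. The natural target is the Fitting subgroup $F(G)$. Zenkov \cite{Zthree}, building on work of Passman \cite{Pass}, has shown that this target can always be reached with \emph{three} nilpotent subgroups. With two, there is already an obstruction for Sylow subgroups. Following \cite{LS}, we say that $G$ has property $(*)_p$ if two of its Sylow $p$-subgroups intersect in $O_p(G)$. This property has been studied since the work of It\^{o} \cite{Ito}. It fails, for instance, when $p=2$ and $G = S_8$ or $3^2{:}D_8$.

Simple groups (always non-abelian in this paper) have $(*)_p$ for every $p$, by a theorem of Mazurov and Zenkov \cite{MZ}. Vdovin \cite[Problem 15.40]{Kou} asked whether Sylow subgroups can be replaced here by arbitrary nilpotent subgroups. Burness and Huang \cite[Corollary G]{BH1} recently answered this question, proving that $A \cap B^x = 1$ for some $x \in G$ whenever $G$ is simple.

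For a general finite group, the corresponding problem is to decide whether the failure of $(*)_p$ is the only obstruction. Questions of this kind led to the following conjecture, which is Problem 21.26 in \cite{Kou}.

\begin{conj}[Lisi \& Sabatini \cite{LS}]\label{c:ls}
Given Sylow subgroups $P_1, \ldots, P_k$ of a finite group $G$ for distinct primes, some $x \in G$ makes every $P_i \cap P_i^x$ inclusion-minimal among the subgroups $P_i \cap P_i^g$.
\end{conj}

Huang, Lisi, Rizzoli and Sabatini \cite{HLRS} have completed the proof of Conjecture \ref{c:ls} for simple groups, which was begun in \cite{BH1}. They also prove it for soluble groups all of whose quotients have $(*)_p$ for all $p$. They deduce that $H \cap H^x \leqs F(G)$ for some $x$ if $|G|$ is odd and $H$ is nilpotent.

Our main result solves the problem for nilpotent subgroups of every finite group. It requires neither solubility nor property $(*)_p$.

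\begin{main}\label{t:main}
Let $A$ and $B$ be nilpotent subgroups of a finite group $G$. For each prime $p$, let $D_p$ be an intersection of two Sylow $p$-subgroups of $G$. Then there exists $x \in G$ such that, for every $p$, the Sylow $p$-subgroup of $A \cap B^x$ is conjugate to a subgroup of $D_p$.
\end{main}

Taking $D_p = O_p(G)$ gives the extension of Vdovin's conjecture to arbitrary finite groups.

\begin{cor}\label{c:fit}
The following are equivalent for a finite group $G$.
\begin{itemize}
\item[{\rm (i)}] $G$ has $(*)_p$ for every prime $p$.
\item[{\rm (ii)}] For all nilpotent subgroups $A,B$ of $G$, there exists $x \in G$ with $A \cap B^x \leqs F(G)$.
\end{itemize}
\end{cor}

If we instead choose each $D_p$ of least possible order, then we obtain a strong form of Conjecture \ref{c:ls} for commuting Sylow subgroups.

\begin{cor}\label{c:hall}
Let $P_1 \times \cdots \times P_k$ be a nilpotent Hall subgroup of a finite group $G$, where the $P_i$ are Sylow subgroups. Then some $x \in G$ minimises all of the orders $|P_i \cap P_i^x|$ simultaneously.
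\end{cor}

Call a pair $(A,B)$ of subgroups of $G$ \emph{regular} if $A \cap B^x=1$ for some $x \in G$. We prove Theorem \ref{t:main} together with the following result.

\begin{main}\label{t:as}
Let $(A,B)$ be a non-regular pair of nilpotent subgroups of an almost simple group. Then $A$ and $B$ are both $2$-groups or both $3$-groups.
\end{main}

The non-regular pairs of prime power order are listed in \cite{BH2}, so Theorem \ref{t:as} completes the classification of all non-regular pairs of nilpotent subgroups in almost simple groups. It was previously known for the socles in Theorem \ref{t:known}(iv), through work of Zenkov.

\begin{remk}
We add some comments on these statements.
\begin{itemize}
\item[(a)] For a given pair $A,B$, the conclusion of Corollary \ref{c:fit}(ii) only needs $(*)_p$ for the common prime divisors of $|A|$ and $|B|$. By \cite{Z96}, property $(*)_p$ can fail only if $p=2$ or $p$ is a Mersenne prime.
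\item[(b)] Suppose $F(G)=1$ and write $b(G,H)$ for the base size of $G$ on the cosets of $H$. Then $b(G,H) \leqs 2$ for all nilpotent subgroups $H$ if and only if this holds for the Sylow subgroups.
\item[(c)] The hypotheses have to involve the Sylow subgroups of $G$, and not just those of $A$ and $B$. In $C_{15} \wr C_2$, let $A$ be the first factor of the base group, and let $B$ be the product of the $3$-part of the first factor and the $5$-part of the second. Then $(A_3,B_3)$ and $(A_5,B_5)$ are regular, but $(A,B)$ is not.
\item[(d)] We do not prove Conjecture \ref{c:ls} in full. Our arguments depend on the fact that the Sylow subgroups of $A$ commute with one another, and likewise for $B$.
\end{itemize}
\end{remk}

In Section \ref{s:red} we reduce Theorem \ref{t:main} to Theorem \ref{t:as}. A reduction of this type usually needs several regular orbits for each simple factor of a chief factor. For nilpotent groups one is enough, because the $p'$-part moves a regular point into many different regular orbits of the $p$-part.

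Theorem \ref{t:as} is proved in Section \ref{s:as}, where the socle is of Lie type. If both subgroups contain non-trivial unipotent elements, then we conjugate by elements of two unipotent radicals and apply Theorem \ref{t:main} inductively to a Levi subgroup. Otherwise, the defining characteristic imposes no condition inside the socle. The main inequality of \cite{BH1} then leaves enough room to deal with the outer automorphisms by the probabilistic method of Liebeck and Shalev \cite{LSh}.

\medskip

\noindent \textbf{Notation.} All groups are finite unless they are described as algebraic. If $X$ is nilpotent, then $X_p$ and $X_{p'}$ are its Sylow $p$-subgroup and Hall $p'$-subgroup. A group is \emph{primary} if it has prime power order. We write $(n)_p$ for the $p$-part of an integer $n$. Our terminology for automorphisms of groups of Lie type is that of \cite{GLS}.

\section{Preliminaries}\label{s:prel}

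\subsection{Regular orbits}

A colouring of the domain of a permutation group is \emph{distinguishing} if only the identity preserves it. The first lemma is well known.

\begin{lem}\label{l:col}
A permutation $p$-group has a distinguishing colouring with two colours if $p$ is odd, and with three colours if $p=2$.
\end{lem}

\begin{proof}
It suffices to consider iterated wreath products of $C_p$. If $P$ has $c$ inequivalent distinguishing colourings, then $P \wr C_p$ has $(c^p-c)/p$. This is at least $c$ if $p$ is odd and $c \geqs 2$, or if $p=2$ and $c \geqs 3$.
\end{proof}

The next lemma and its proof are a special case of the argument for \cite[Proposition 2.3]{HLRS}.

\begin{lem}\label{l:sync}
Let $X$ be a nilpotent group acting coprimely on an elementary abelian group $V$, and fix $v_p \in V$ for each prime $p$. Then there exists $v \in V$ with $C_{X_p}(v) \leqs C_{X_p}(v_p)$ for all $p$.
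\end{lem}

\begin{proof}
We can treat each irreducible summand separately, so assume $V$ is irreducible. By induction on the number of primes, it is enough to do the following: given $X = Y \times Z$ and $y,z \in V$, find $v$ with $C_Y(v) \leqs C_Y(y)$ and $C_Z(v) \leqs C_Z(z)$.

Over the field ${\rm End}_X(V)$ we have $V = U \otimes W$, where $Y$ acts on $U$ and $Z$ acts on $W$. We may assume $\dim U \geqs \dim W$. If we view $v$ as a matrix, then $C_Y(v)$ is the pointwise stabiliser of its column space in $U$, and $C_Z(v)$ is that of its row space in $W$. So we can take any $v$ of rank $\dim W$ whose column space contains the column space of $y$.
\end{proof}

\begin{lem}\label{l:two}
Let $X$ be a nilpotent $r'$-group acting faithfully on each of the $r$-groups $U_1$ and $U_2$. If $X_2$ is metabelian, then $C_X(u_1) \cap C_X(u_2) = 1$ for some $u_i \in U_i$.
\end{lem}

\begin{proof}
Passing to Frattini quotients, we may assume the $U_i$ are elementary abelian. By applying Lemma \ref{l:sync} to $U_1 \oplus U_2$, we may also assume $X$ is a $p$-group. An abelian group has a regular orbit on any faithful completely reducible module, so it suffices to find $u_1$ with $C_X(u_1)$ abelian.

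If $p=2$, then take $u_1$ in a regular orbit of $X'$. If $p$ is odd, then primitive linear $p$-groups are cyclic. Hence $X$ permutes the summands in a decomposition $U_1 = \bigoplus V_j$, where the stabiliser of $V_j$ induces a cyclic group on $V_j$. Take a distinguishing $2$-colouring of the summands, and let $u_1$ be non-zero in precisely the summands of the first colour. Then $C_X(u_1)$ fixes every $V_j$, so it is abelian.
\end{proof}

\subsection{Almost simple groups}

For a simple group $T$, let $Q_p(T)$ be the probability that two random Sylow $p$-subgroups intersect non-trivially. Let $\mathcal{K}$ consist of the alternating and sporadic groups, the simple groups ${\rm L}_2(q)$, ${\rm L}_3(q)$, ${\rm U}_3(q)$, and
\begin{equation}\label{e:small}
\begin{gathered}
{\rm U}_4(2),\ {\rm U}_6(2),\ {\rm L}_4(3),\ {\rm U}_4(3),\ {\rm PSp}_4(5),\ {\rm PSp}_6(3),\ \Omega_7(3), \\
\Omega_8^+(2),\ {\rm P\Omega}_8^{\pm}(3),\ G_2(3),\ {}^3D_4(2),\ {}^2B_2(8),\ {}^2F_4(2)'.
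\end{gathered}
\end{equation}
We will use the following known results.

\begin{thm}\label{t:known}
Let $G$ be an almost simple group with socle $T$.
\begin{itemize}
\item[{\rm (i)}] $T$ has $(*)_p$ for every prime $p$.
\item[{\rm (ii)}] If $G$ does not have $(*)_p$, then either $p=3$ and $T = {\rm P\Omega}_8^+(3)$, or $p=2$ and $T$ is one of ${\rm L}_2(9)$, ${\rm L}_2(q)$ with $q$ a Mersenne prime, ${\rm L}_3(4)$, ${\rm L}_n(2)$, $\Omega_{2m}^+(2)$, $F_4(2)$, $E_6(2)$. In particular, $|\Out(T)|_p \leqs 4$.
\item[{\rm (iii)}] If $T \not\cong {\rm U}_4(2)$ is of Lie type, then $\sum_p Q_p(T)<1$.
\item[{\rm (iv)}] Theorem \ref{t:as} holds if $T \in \mathcal{K}$.
\end{itemize}
\end{thm}

\begin{proof}
Parts (i) and (ii) are the main theorems of \cite{MZ} and \cite{BH2}, and (iii) is in \cite[Theorems 3.1 and 4.1]{BH1}. Part (iv) is due to Zenkov. See \cite{Zsym} for $A_n$ with $n \geqs 9$, \cite{ZL2} for ${\rm L}_2(q)$, and \cite{ZL3} for ${\rm L}_3(q)$ and ${\rm U}_3(q)$. The other members of $\mathcal{K}$ all have entries in the {\sc Atlas}, and these socles are treated in \cite{Zatlas}.
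\end{proof}

\section{Reduction to almost simple groups}\label{s:red}

The aim of this section is to prove the following result.

\begin{thm}\label{t:red}
Suppose Theorem \ref{t:as} holds whenever the socle is a composition factor of $G$. Then Theorem \ref{t:main} holds for $G$.
\end{thm}

Let $\Gamma \leqs {\rm Sym}(\Omega) \wr S_k$ act on $\Omega^k$ in the product action, permuting the coordinates transitively. Its \emph{local group} is the group $\Lambda$ induced on one coordinate by the stabiliser of that coordinate, and we may assume $\Gamma \leqs \Lambda \wr S_k$. A point of $\Omega^k$ has trivial stabiliser if its entries lie in regular $\Lambda$-orbits and these orbits form a distinguishing colouring of the coordinates.

\begin{lem}\label{l:prod}
In this setting, assume that $\Gamma$ is nilpotent, $|\Omega| \geqs 3$ and
\begin{itemize}
\item[{\rm (a)}] $\Lambda$ has at least three regular orbits on $\Omega^2$; and
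\item[{\rm (b)}] $\Lambda$ is primary, or it has a regular orbit on $\Omega$.
\end{itemize}
Then $\Gamma$ has a base of size at most $2$ on $\Omega^k$. If $\Gamma$ is not primary, then it has a regular orbit.
\end{lem}

\begin{proof}
If $\Gamma$ is primary, then (a) and Lemma \ref{l:col} give a regular orbit on $(\Omega^2)^k$, as required. So assume $\Gamma$ is not primary. We use induction on $k$, the case $k=1$ being (b).

Let $p$ be a prime divisor of $k$. The orbits of $\Gamma_{p'}$ on the coordinates have $p'$-size, so there are $j>1$ of them, and $\Gamma_p$ permutes them transitively. We use elements of $\Gamma_p$ to identify them, so that $\Omega^k = \Sigma^j$ with $\Sigma = \Omega^{k/j}$. Now $\Gamma_{p'}$ acts diagonally on $\Sigma^j$, and hence faithfully on $\Sigma$. Also $\Gamma_p \leqs Y \wr S_j$, where $Y$ is the local group of $\Gamma_p$ on $\Sigma$. The group $Y \times \Gamma_{p'}$ acts on $\Sigma = \Omega^{k/j}$ with local group $\Lambda$, so the inductive hypothesis applies to it.

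Suppose $Y \ne 1$. Then $Y \times \Gamma_{p'}$ is not primary, so some $\sigma \in \Sigma$ has trivial stabiliser. The points $\sigma^g$ with $g \in \Gamma_{p'}$ lie in distinct regular $Y$-orbits. There are at least two of them, and at least three if $p=2$. We use them as the colours in a distinguishing colouring for $\Gamma_p$. The resulting point of $\Sigma^j$ has trivial stabiliser in both $\Gamma_p$ and $\Gamma_{p'}$, and therefore in $\Gamma$.

Now suppose $Y=1$. Choose distinct $\sigma_1,\sigma_2,\sigma_3 \in \Sigma$ such that $\{\sigma_1,\sigma_2\}$ is a base for $\Gamma_{p'}$. Since $j>1$, a distinguishing colouring for $\Gamma_p$ uses at least two colours. So we can choose one with colours among the $\sigma_i$ in which both $\sigma_1$ and $\sigma_2$ occur. This again gives a point with trivial stabiliser.
\end{proof}

\begin{lem}\label{l:mono}
Let $N = T^k$, where $T$ is simple and Theorem \ref{t:as} holds for the socle $T$. Let $A,B \leqs \Aut(N)$ be nilpotent, and suppose $AN=BN$ is transitive on the simple factors. If $A$ and $B$ are not both $p$-groups for the same prime $p$, then $A \cap B^n=1$ for some $n \in N$.
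\end{lem}

\begin{proof}
The group $\Gamma = \{(a,b) \in A \times B : aN=bN\}$ is nilpotent and not primary. It acts faithfully on $N = T^k$ by $n \mapsto a^{-1}nb$, and this is a product action. The stabiliser of $n$ is isomorphic to $A^n \cap B$, so it remains to check (a) and (b) in Lemma \ref{l:prod}.

Let $A_1,B_1 \leqs \Aut(T)$ be the groups induced on the first factor by its normalisers in $A$ and $B$. Then $A_1T=B_1T$, and $\Lambda$ consists of maps $t \mapsto a^{-1}tb$ with $a \in A_1$, $b \in B_1$. If $(A_1,B_1)$ is regular in $B_1T$, then $\Lambda$ has a regular orbit on $T$, and hence at least $|T|$ regular orbits on $T^2$.

Otherwise $A_1$ and $B_1$ are $p$-groups, so (b) holds, and $|B_1T:T| \leqs 4$ by Theorem \ref{t:known}(ii). By Theorem \ref{t:known}(i), there exists $t \in T$ with $A_1^t \cap B_1 \cap T=1$. We identify the stabiliser of $t$ with a subgroup $E$ of $A_1^t \cap B_1$, so $|E| \leqs 4$. An element of $E$ fixes $ty$ if and only if it centralises $y$. Proper subgroups of $T$ have index at least $5$, so $E$ has at least $|T|/10$ regular orbits on $T$. This gives (a).
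\end{proof}

\begin{proof}[Proof of Theorem \ref{t:red}]
We use induction on $|G|$. Let $N$ be a minimal normal subgroup and write $D_p = R_p \cap S_p$, where $R_p$ and $S_p$ are Sylow $p$-subgroups. By applying induction to $G/N$ and replacing $B$ by a conjugate, we may assume that the Sylow $p$-subgroup of $(AN \cap BN)/N$ is conjugate into $(R_pN \cap S_pN)/N$ for every $p$.

We look for $x$ in $N$. For such $x$, the intersection $A \cap B^x$ is unchanged if we replace $A$ and $B$ by $A \cap BN$ and $B \cap AN$. So we may assume $AN=BN=X$, say.

After conjugating the pair $(R_p,S_p)$, we have $A_pN \leqs R_pN \cap S_pN$. Then $R_p \cap A_pN$ and $S_p \cap A_pN$ are Sylow $p$-subgroups of $X$. Since $X/N$ is nilpotent, all Sylow $p$-subgroups of $X$ are $N$-conjugate. Fix two of them, $P_p \geqs A_p$ and $Q_p \geqs B_p$. There is then an element $n_p \in N$ such that $P_p \cap Q_p^{n_p}$ is conjugate into $D_p$. So it suffices to find $n \in N$ with
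\begin{equation}\label{e:goal}
A_p \cap B_p^n \leqs P_p \cap Q_p^{n_p} \quad \mbox{for all $p$.}
\end{equation}

\noindent \emph{Case 1. $N$ is an elementary abelian $r$-group.}

Here $P_r=Q_r$ is normal in $X$, so the condition for $p=r$ always holds. For $p \ne r$ we have $P_p=A_p$ and $Q_p=B_p$. By the Schur--Zassenhaus theorem, $B_{r'} = A_{r'}^t$ for some $t \in N$. Hence $A_p \cap B_p^n = C_{A_p}(tn)$ for all $n \in N$ and $p \ne r$. Now \eqref{e:goal} follows from Lemma \ref{l:sync} with $v_p = tn_p$.

\smallskip

\noindent \emph{Case 2. $N$ is non-abelian.}

Write $N = N_1 \times \cdots \times N_s$, where the $N_i$ are minimal normal subgroups of $X$. Then $X$ embeds in $X/N \times \prod_i X/C_X(N_i)$. Consider the elements of $A_pN$ whose image in each $X/C_X(N_i)$ lies in the image of $Q_p^{n_p}$. They form a $p$-group containing $Q_p^{n_p}$, so this group equals $Q_p^{n_p}$.

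It is therefore enough to satisfy \eqref{e:goal} for the images of the four subgroups in each $X/C_X(N_i)$. This condition involves only the $i$-th component of $n$. If the images of $A$ and $B$ are both $p$-groups, then we use the $i$-th component of $n_p$. Otherwise we apply Lemma \ref{l:mono}.
\end{proof}

\section{Almost simple groups}\label{s:as}

We prove Theorem \ref{t:as} by induction on the order of the socle $T$. By Theorem \ref{t:red}, we may use Theorem \ref{t:main} for any group whose non-abelian composition factors are smaller than $T$. We may also assume $T \notin \mathcal{K}$, so $T$ is of Lie type over $\mathbb{F}_q$, of characteristic $r$ say. Let $\mathcal{E}$ be the set of groups ${\rm L}_n(2)$, $\Omega_{2m}^+(2)$, $F_4(2)$, $E_6(2)$ that are not in $\mathcal{K}$. Each of these has $|\Out(T)|=2$.

\begin{thm}\label{t:lie}
Let $A,B \leqs \Aut(T)$ be nilpotent, with $G=TA=TB$. Then either $(A,B)$ is regular in $G$, or $T \in \mathcal{E}$, $G = \Aut(T)$ and $A,B$ are $2$-groups.
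\end{thm}

This implies Theorem \ref{t:as} for $T$. Indeed, if $(A,B)$ is any non-regular pair, then we apply Theorem \ref{t:lie} to $A \cap TB$ and $B \cap TA$. The second alternative must hold, and then these two groups are equal to $A$ and $B$.

For the rest of the paper we adopt the hypotheses of Theorem \ref{t:lie}.

\subsection{The unipotent case}\label{ss:uni}

We begin with a lemma on Levi subgroups.

\begin{lem}\label{l:levi}
Suppose $r$ is odd. Let $H$ be the stabiliser in $G$ of two opposite Borel subgroups of $T$, and let $L$ be a corresponding standard Levi subgroup normalised by $H$. Then $LH$ has two Sylow $2$-subgroups with metabelian intersection.
\end{lem}

\begin{proof}
Modulo its centre, $O^{r'}(L)$ is a direct product $K = K_1 \times \cdots \times K_s$. Each $K_i$ is either simple of Lie type in characteristic $r$, or it is ${\rm L}_2(3) \cong A_4$. Let $S$ be a Sylow $2$-subgroup of $LH$, and let $S^*$ be a Sylow $2$-subgroup of $\Aut(K)$ containing the image of $S$. Put $S_i = S^* \cap \Aut(K_i)$.

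We will choose $y_i \in K_i$, lift $(y_1, \ldots, y_s)$ to $y \in L$, and set $E = S \cap S^y$. If $K_i$ is simple, then we choose $y_i$ so that
\[
|S_i \cap S_i^{y_i} \cap \Inndiag(K_i)| \leqs 2.
\]
This is possible by Theorem \ref{t:known}(i) if $K_i$ is of type $A_1$, and by Theorem \ref{t:known}(ii) otherwise. If $K_i \cong A_4$, then $S_i \cong D_8$ and we write $Z_i$ for its cyclic subgroup of order $4$.

The group $E_0 = E \cap \Inndiag(T)$ normalises each $K_i$, and $E/E_0$ is abelian. Let $E_1 \trianglelefteqslant E$ be the kernel of the natural map $E_0 \to \prod S_i/Z_i$, where the product is over the factors $K_i \cong A_4$. Then $E_1$ has cyclic image in every $\Inndiag(K_i)$. Its image in the adjoint quotient of the algebraic Levi subgroup therefore lies in a maximal torus. The preimage of this torus is again a torus, so $E_1$ is abelian.

It remains to make $E/E_1$ abelian. If no $K_i$ is $A_4$, then $E_1=E_0$ and we are done. Otherwise $q=3$, so $|S:S \cap \Inndiag(T)| \leqs 2$. If $S$ normalises every factor $A_4$, then $E_0/E_1$ is central of index at most $2$ in $E/E_1$, as required. Finally, suppose $S$ interchanges two such factors, say $K_1$ and $K_2$. Take $y_1=1$ and $y_2$ of order $3$, so that $S_1^{y_1}=S_1$ and $S_2^{y_2} \ne S_2$. Then no element of $E$ maps $K_1$ to $K_2$. Hence $E=E_0$, and $E/E_1$ is elementary abelian.
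\end{proof}

\begin{prop}\label{p:uni}
Theorem \ref{t:lie} holds if $r$ divides both $|A \cap T|$ and $|B \cap T|$.
\end{prop}

\begin{proof}
By the Borel--Tits theorem \cite[Theorem 3.1.3]{GLS}, $A$ normalises a proper parabolic subgroup $P_A$ of $T$ whose unipotent radical $U_A$ contains $A_r \cap T$. Moreover, $C_G(U_A) \leqs U_A$ by \cite[Theorem 2.6.5]{GLS}. Put $\widehat{A} = U_AA$. This soluble group has a normal Sylow $r$-subgroup $\widehat{A}_r = U_AA_r$, with $\widehat{A}_r \cap T = U_A$. Its Hall $r'$-subgroups are the $U_A$-conjugates of $A_{r'}$.

Define $P_B$, $U_B$, $\widehat{B}$ in the same way and set $C = \widehat{A} \cap \widehat{B}$. We are free to replace $(A,P_A)$ and $(B,P_B)$ by independent conjugates. We claim that
\begin{equation}\label{e:claim}
\mbox{\emph{if $C$ is an $r'$-group with metabelian Sylow $2$-subgroups, then $(A,B)$ is regular.}}
\end{equation}
To see this, conjugate $A$ and $B$ by elements of $U_A$ and $U_B$ so that $C \leqs A_{r'} \cap B_{r'}$. For $u \in U_A$ and $v \in U_B$ we then have
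\[
A^u \cap B^v = (C \cap A_{r'}^u) \cap (C \cap B_{r'}^v) = C_C(u) \cap C_C(v),
\]
so the claim follows from Lemma \ref{l:two}.

\smallskip

\noindent \emph{Case 1. $r$ is odd.}

By Theorem \ref{t:known}(ii), $G$ has Sylow $r$-subgroups $R_1,R_2$ with $R_1 \cap R_2=1$. We may assume that $R_1$ normalises $P_A$ and $R_2$ normalises $P_B$. The groups $R_i \cap T$ are the unipotent radicals of opposite Borel subgroups. Let $H$ be the stabiliser in $G$ of these two Borel subgroups. Since $G$ preserves the $T$-classes of $P_A$ and $P_B$, the group $H$ normalises both of them. We have
\[
M = N_G(P_A) \cap N_G(P_B) = Q{:}LH,
\]
where $Q = O_r(P_A \cap P_B)$ and $L$ is the intersection of the two standard Levi factors. Since $R_i = (R_i \cap T)(R_i \cap H)$, the groups $R_i \cap LH$ are Sylow $r$-subgroups of $LH$, and they intersect trivially.

Now $U_A \cap M$ and $U_B \cap M$ are contained in $Q$. Hence the images $A^*,B^*$ of $\widehat{A} \cap M$ and $\widehat{B} \cap M$ in $M/Q \cong LH$ are nilpotent. We apply Theorem \ref{t:main} to $LH$, with $D_r=1$ and with $D_2$ given by Lemma \ref{l:levi}. This yields $x \in M$ such that $A^* \cap (B^*)^x$ is an $r'$-group with a metabelian Sylow $2$-subgroup. The group $\widehat{A} \cap \widehat{B}^x$ lies in $M$, and its intersection with $Q$ lies in $U_A \cap U_B=1$. So it embeds in $A^* \cap (B^*)^x$, and \eqref{e:claim} applies.

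\smallskip

\noindent \emph{Case 2. $r=2$.}

If $(\widehat{A}_2,\widehat{B}_2)$ is regular, then we can arrange that $|C|$ is odd and use \eqref{e:claim}. So assume this pair is not regular. Then $T \in \mathcal{E}$ and $G = \Aut(T)$, and by symmetry we may assume $X = A_{2'} \ne 1$.

Let $U^{\pm}$ be the standard opposite maximal unipotent subgroups, and let $\tau$ be the standard involution arising from the symmetry of the Dynkin diagram. We may assume that $\widehat{A}_2 \leqs U^+\langle \tau\rangle$, that $\widehat{B}_2 \leqs U^-\langle \tau\rangle$, and that $P_A$ is the standard parabolic subgroup attached to a $\tau$-invariant set $J$ of nodes. Note that $J \ne \emptyset$, because $X \ne 1$. Since $C \cap U_A=1$, the group $C$ is nilpotent, and our assumption gives $C_2 = \langle \tau \rangle$. In particular, $\widehat{A}_2 = U_A\langle \tau \rangle$.

Suppose $\tau$ moves some $\alpha \in J$, and put $u = x_{\alpha}(1)$. Then $[\tau,u] \notin U_A$, so $\tau \notin \widehat{A}_2^u$. This gives $\widehat{A}_2^u \cap \widehat{B}_2=1$, a contradiction.

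Therefore $J$ is contained in the set $J_0$ of nodes fixed by $\tau$, and $T$ is ${\rm L}_{2m}(2)$, $\Omega_{2m}^+(2)$ or $E_6(2)$. In each case $J_0$ has type $A_j$, and one of its end nodes is joined to two nodes interchanged by $\tau$. Let $U_0 \leqs U_A$ be the unipotent radical attached to $J_0$. These two nodes give a quotient $V = W_1 \oplus W_2$ of $U_0$, where the $W_i$ are natural modules for the Levi factor ${\rm L}_{j+1}(2)$ and are interchanged by $\tau$. The group $X$ acts faithfully on each $W_i' = [W_i,X]$.

Conjugate $A$ by an element of $U_A$ so that $C_{2'} \leqs X$. By Lemma \ref{l:two}, some $(w_1,w_2) \in W_1' \oplus W_2'$ has trivial stabiliser in $C_{2'}$. There is a second such vector $(w_1,w_2')$ with the same first entry. Indeed, if the stabiliser of $w_1$ is trivial, then any $w_2' \ne w_2$ will do, and otherwise we take another point in the orbit of $w_2$ under this stabiliser. Let $u,u' \in U_0$ be lifts of these two vectors.

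Suppose $\tau$ lies in both $A^u$ and $A^{u'}$. Then it normalises $X^u$ and $X^{u'}$, which implies that $z = w_2'-w_2$ satisfies $z^{\tau}-z \in C_V(X)$. Since $z^{\tau} \in W_1$, we get $z \in C_{W_2}(X) \cap W_2' = 0$, which is false. So we may assume $\tau \notin A^u$. We also have $C_{2'} \cap A^u = C_{C_{2'}}(u)=1$, and thus $A^u \cap B \leqs A^u \cap C=1$.
\end{proof}

\subsection{The probabilistic set-up}\label{ss:prob}

By symmetry, we may now assume that $A \cap T$ is an $r'$-group. Let $x \in T$ be uniformly random. Then
\[
{\rm Prob}(A \cap B^x \cap T \ne 1) \leqs \sum_{p \ne r} Q_p(T).
\]

Two Sylow $r$-subgroups of $T$ intersect trivially if and only if they are opposite. So $\delta = 1-Q_r(T)$ is the proportion of chambers in the building of $T$ that are opposite to a given chamber. Suppose the panels of type $s$ contain $q_s+1$ chambers, and set $\sigma = \sum_s q_s^{-1}$. The Bruhat decomposition gives $\delta^{-1} \geqs 1+\sigma$. By Theorem \ref{t:known}(iii) we have $\sum_{p \ne r}Q_p(T)<\delta$, and hence
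\begin{equation}\label{e:theta}
{\rm Prob}(A \cap B^x \cap T = 1) > \theta, \quad \mbox{where } \theta = \frac{\sigma}{1+\sigma}.
\end{equation}
We have $\sigma = \ell/q$ if $T$ is untwisted of rank $\ell$, and $\sigma > q^{-1}$ for ${}^3D_4(q)$ and ${}^2F_4(q)$. The other values we need are
\[
\begin{array}{c|cccc}
T & {\rm U}_{2m}(q) & {\rm U}_{2m+1}(q) & {\rm P\Omega}_{2m}^-(q) & {}^2E_6(q) \\ \hline
\sigma & q^{-1}+(m-1)q^{-2} & (m-1)q^{-2}+q^{-3} & (m-2)q^{-1}+q^{-2} & 2q^{-1}+2q^{-2}.
\end{array}
\]

Let $\eta_p$ be the probability that $A \cap B^x$ contains an element of order $p$ outside $T$. In view of \eqref{e:theta}, it suffices to show that
\begin{equation}\label{e:need}
\sum_p \eta_p \leqs \theta.
\end{equation}
Since $G/T$ is nilpotent, the Sylow $p$-subgroups of $G$ are $T$-conjugate. So if $P$ is a Sylow $p$-subgroup of $\Aut(T)$, then
\begin{equation}\label{e:eta}
\eta_p \leqs \sum_{\mathcal{C}} \frac{|\mathcal{C} \cap P|^2}{|\mathcal{C}|}.
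\end{equation}
Here $\mathcal{C}$ runs over the $T$-classes of subgroups of order $p$ outside $T$, and $\mathcal{C} \cap P$ is the set of members of $\mathcal{C}$ contained in $P$. If some classes each have size at least $b$, and together they have at most $a$ members in $P$, then they contribute at most $a^2/b$ to this sum.

All of the lower bounds on class sizes below are read off from the centralisers given in \cite[Chapter 4]{GLS} and \cite[Chapter 3]{BG}. Put $e = |\Inndiag(T):T|$. We postpone the groups ${}^2B_2(q)$ and ${}^2G_2(q)$ until Section \ref{ss:end}.

\subsection{The defining prime and the odd primes}\label{ss:odd}

The group $A_r$ embeds in $\Aut(T)/\Inndiag(T)$. So at most one of its subgroups of order $r$ is generated by a graph automorphism. The others are generated by field or graph-field automorphisms. There is at most one of these unless $T$ is untwisted with a graph automorphism of order $r$, in which case there are at most $r$.

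Since $B_r$ fixes a chamber, each such subgroup $\langle g \rangle$ contributes at most $\phi(g)$ to $\eta_r$, where $\phi(g)$ is the proportion of chambers fixed by $g$.

\begin{lem}\label{l:r}
Let $g \in \Aut(T) \setminus T$ have order $r$.
\begin{itemize}
\item[{\rm (i)}] If $T = {\rm U}_{2m+1}(q)$, then $\phi(g) \leqs q^{-5}$.
\item[{\rm (ii)}] If $g$ is a field or graph-field automorphism, then $\phi(g) \leqs 2q^{-2}$ for $T = {\rm PSp}_4(q)$, and $\phi(g) \leqs q^{-2}$ otherwise.
\item[{\rm (iii)}] If $g$ is a graph automorphism, then $\phi(g) \leqs (q+1)^{-1}$ for untwisted $T$, and $\phi(g) \leqs (q^2-q+1)^{-1}$ for twisted $T$.
\end{itemize}
\end{lem}

\begin{proof}
In (i) and (ii), the element $g$ is $\Inndiag(T)$-conjugate to a standard automorphism. Its fixed chambers correspond to the Borel subgroups of its centraliser, and the bounds follow from the order formulae.

Now let $g$ be a graph automorphism. If $T$ is untwisted, then $g$ moves some type $s$, and each panel of type $s$ contains at most one fixed chamber. If $T = {}^3D_4(q)$, then $g$ fixes at most $q+1$ chambers in each panel of size $q^3+1$.

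In the remaining cases not covered by (i), we have $r=2$ and the chambers are partitioned into residues of type ${\rm U}_4(q) \cong \Omega_6^-(q)$. On any such residue that it stabilises, $g$ acts as an involution in ${\rm O}_6^-(q) \setminus \Omega_6^-(q)$. The singular points fixed by this involution lie in a hyperplane, so their proportion is at most $(q^2+1)/(q^3+1)$. It fixes at most $q+1$ of the $q^2+1$ singular lines on each fixed point. Hence $\phi(g) \leqs (q+1)/(q^3+1)$.
\end{proof}

\begin{lem}\label{l:odd}
The contributions to \eqref{e:eta} from the odd primes $p \ne r$ are bounded as follows.
\begin{itemize}
\item[{\rm (i)}] Field automorphisms contribute at most $q^{-2}$ in total, and at most $q^{-3}$ if the ambient algebraic group has rank at least $4$.
\item[{\rm (ii)}] Graph and graph-field automorphisms of order $3$ contribute at most $q^{-2}$.
\item[{\rm (iii)}] Diagonal automorphisms of $E_6^{\e}(q)$ contribute at most $2|T|_3^2\,q^{-32}$.
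\item[{\rm (iv)}] Diagonal automorphisms of ${\rm L}_n^{\e}(q)$ of order $p$ contribute at most
\[
2n^2q^{2-2n}+2|T|_p^2\,q^{8-4n}, \quad \mbox{where } |T|_p \leqs p^{-1}(q+1)^{n-1}(n!)_p.
\]
If $q=2$, then they contribute less than $1/8$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Here $q \geqs 8$. Let $\ell$, $D$ and $W$ be the rank, dimension and Weyl group of the algebraic group, taking $D=26$ for ${}^2F_4(q)$. For each $p$, we can take
\[
a = |W|_p(q+1)^{\ell} \geqs |\Inndiag(T)|_p, \qquad b = q^{2D/3}/2e.
\]
There are at most $\log_3\log_r q$ primes to consider, and the bounds follow.

(ii) Here $q \geqs 4$. The relevant subgroups of $P$ have at most three different images in $\Out(T)$. For each image, take $a = |T|_3 \leqs 3((q^2-1)_3)^4$ and $b = q^{14}/5$.

(iii) Take $a = |T|_3$ and $b = q^{32}/2$.

(iv) Here $n \geqs 5$, the prime $p$ divides $(n,q-\e)$, and $P \cap \Inndiag(T)$ is monomial. Let $\nu$ be the codimension of the largest eigenspace of a generator. There are at most $n$ subgroups with $\nu=1$, and for these $b = q^{2n-2}/2$. For the rest, take $a = |T|_p$ and $b = q^{4n-8}/2$.

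If $q=2$, then $T = {\rm U}_n(2)$, $p=3$ and $n \geqs 9$ is divisible by $3$. We refine the estimate by taking $(a,b) = ((3n)^{\nu},2^{2\nu(n-\nu)}/3)$ for $\nu \in \{2,3\}$, and $(a,b) = (|T|_3,2^{8n-32}/3)$ for $\nu \geqs 4$. The resulting sum is largest when $n=9$, where it is less than $0.12$.
\end{proof}

\subsection{Involutions}\label{ss:inv}

Now assume $q$ is odd, and put $d = \frac{1}{2}(q^2-1)_2$, so that $4 \leqs d \leqs q+1$. We regard ${\rm PSp}_4(q)$ and ${\rm L}_4^{\e}(q)$ as $\Omega_5(q)$ and ${\rm P\Omega}_6^{\e}(q)$. If $T$ is classical, let $n$ be the dimension of its natural module and set $m = \lfloor n/2 \rfloor$. Put $\lambda = 2d^2$ for linear and unitary groups, and $\lambda=2d$ otherwise. Define
\[
I_1(t) = t, \qquad I_{2j}(t) = I_j(t)^2+2^{j-1}\lambda^j \quad (j = 1,2,4,\ldots),
\]
and let $I(t)$ be the product of the $I_j(t)$ over the terms $j$ in the binary expansion of $m$. When $j$ is doubled, the quantity $I_j(t)^2+3 \cdot 2^{j-1}\lambda^j$ is at most squared. Therefore
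\begin{equation}\label{e:I}
I(t) \leqs (t^2+3\lambda)^{m/2}.
\end{equation}

We say that an involution has \emph{support} $s \leqs n/2$ if it lifts to an isometry of order $2$ whose $(-1)$-eigenspace has dimension $s$. (In the linear case, the isometry group is ${\rm GL}_n(q)$.) In the orthogonal case, an involution is \emph{linear} if it lifts to a similarity $g$. If $g$ has multiplier $\mu$, then $g^2 = \pm\mu$, and we call the involution \emph{skew} if $g^2=-\mu$.

\begin{table}[ht]
{\small
\renewcommand{\arraystretch}{1.2}
\[
\begin{array}{lllll} \hline
T & \mbox{Involutions} & k & a & b \\ \hline
{\rm L}_n^{\e}(q),\ n \geqs 5 & \mbox{support $1$ ($n$ even)} & 1 & n+md & q^{2n-2}/2 \\
& \mbox{other diagonal ($n$ even)} & 1 & I(d+4) & q^{4n-8}/2 \\
& \mbox{symplectic graph ($n$ even)} & 1 & I(d) & q^{(n^2-n-2)/2}/2e \\
& \mbox{orthogonal graph} & 1 & I(d^2+d) & q^{(n^2+n-2)/2}/3e \\
& \mbox{field} & 2 & I(d^2+d) & q^{(n^2-1)/2}/2e \\ \hline
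{\rm PSp}_n(q),\ n \geqs 6 & \mbox{all} & \kappa & I(d+2) & q^{m^2}/3 \\ \hline
\Omega_5(q) & \mbox{support $1$} & 1 & d & q^2(q^2-1)/2 \\
& \mbox{support $2$} & 1 & d^2/2+d & q^6/4 \\
& \mbox{field} & 1 & I(d/2+2) & q^5/2 \\ \hline
{\rm P\Omega}_6^{\e}(q) & \mbox{support $1$} & 2 & 3d/2 & q^2(q^3-1)/2 \\
& \mbox{support $2$} & 1 & 3d^2+2d+3 & q^8/4 \\
& \mbox{skew} & 2 & 2d+4 & q^6/2 \\
& \mbox{other linear} & 2 & (d^3+2d^2+6d)/2 & q^9/5 \\
& \mbox{field} & 2 & I(d/2+2) & q^{15/2}/5 \\ \hline
{\rm P\Omega}_n^{\e}(q),\ n \geqs 7 & \mbox{support $1$} & 1 & md+1 & q^{n-1}/3 \\
& \mbox{support $2$} & 1 & (md+1)^2/2 & q^{2n-4}/4 \\
& \mbox{skew ($n$ even)} & 1 & I(2) & q^{m(m-1)}/4 \\
& \mbox{other linear} & 1 & I(d+2) & q^{3n-9}/5 \\
& \mbox{field} & 2 & I(d/2+2) & q^{n(n-1)/4}/5 \\ \hline
\mbox{exceptional} & \mbox{all} & \kappa & |T|_2 & q^c/2e \\ \hline
\end{array}
\]}
\caption{Involutions in $\Aut(T) \setminus T$ for odd $q$}
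\label{tab:inv}
\end{table}

In Table \ref{tab:inv}, the rows labelled `field' include graph-field automorphisms, and they occur only when $q$ is a square. We set $\kappa=3$ if $q$ is a square and $\kappa=1$ otherwise. In the final row, $c = 7,14,26,26,54,124$ for $G_2,{}^3D_4,F_4,E_6^{\e},E_7,E_8$, respectively.

\begin{lem}\label{l:inv}
If $q$ is odd, then $\eta_2$ is at most the sum of the terms $ka^2/b$ over the relevant rows of Table \ref{tab:inv}.
\end{lem}

\begin{proof}
We must show that the classes in each row can be divided into $k$ sets, each having at most $a$ members in $P$. If $T$ is exceptional, then the outer involutions in $P$ lie in at most $\kappa$ cosets of $P \cap T$, and the claim follows.

Now assume $T$ is classical. By \cite{CF}, we can choose $P$ to stabilise a decomposition of the natural module into $m$ planes and a space $V_0$ of dimension at most $1$. The decomposition is orthogonal if $T$ is not linear. The corresponding Sylow $2$-subgroup of the isometry group has the form
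\[
P_0 = (L_0 \times L_1 \times \cdots \times L_m){:}R,
\]
where $R$ is a $2$-subgroup of $S_m$ and $L_0$ acts on $V_0$. For $i \geqs 1$, the group $L_i$ is dihedral of order $2d$ or $4$ in the orthogonal case, and generalised quaternion of order $2d$ in the symplectic case. Otherwise it is $C_d \wr C_2$ or semidihedral of order $4d$. So $|L_i| \leqs \lambda$ in every case.

Lift $P$ to a $2$-group normalising $P_0$, and fix a coset of $P_0$ in this group. The coset has a representative fixing each plane. Fix a scalar $z$, and suppose that on each plane at most $t$ elements of the corresponding coset of $L_i$ have square $z$. An element of the coset with square $z$ induces a permutation of order at most $2$ on the planes. There are at most $t$ choices for it on each fixed plane, and at most $\lambda$ on each interchanged pair. Summing over the permutations, we get at most $I(t)$ such elements with a prescribed action on $V_0$.

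Let $Z$ be the group of scalars in $P_0$. If $n$ is even, then there are at most $|Z|$ possibilities for $z$, and each involution has $|Z|$ lifts in the coset. If $n$ is odd, then we use $Z$ to normalise the action on $V_0$, which determines $z$. In both cases the coset accounts for at most $I(t)$ involutions in $P$. If $n$ is even and $z$ is prescribed, then it accounts for at most $I(t)/2$.

\smallskip

\emph{Linear and unitary groups.} In $L_i$, a scalar has at most $d+4$ square roots. The alternating forms on a plane are proportional, so $t \leqs d$ for symplectic graph automorphisms. In any coset, $t \leqs d^2+d$. Finally, $P_0$ contains at most $n+md$ involutions with a $1$-dimensional $(-1)$-eigenspace. This gives the first five rows.

\smallskip

\emph{Symplectic and orthogonal groups.} Suppose $|L_i|=2d$. A coset of $L_i$ is then a union of two cosets of an invariant cyclic subgroup $C_d$. These act on $C_d$ by $y \mapsto y^{\pm h}$ for some odd $h$, so
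\[
t \leqs (d,h+1)+(d,h-1) \leqs d+2.
\]
For a field involution of an orthogonal group we have $h = q^{1/2}$, which gives $t \leqs d/2+2$. Both bounds are trivial if $|L_i|=4$. This deals with the symplectic groups, where at most $\kappa$ cosets arise, and with the field rows for orthogonal groups.

The linear involutions of an orthogonal group lie in one coset if $n$ is odd. If $n$ is even, then they lie in two cosets, according to whether or not $\mu$ is a square. A plane has at most two skew similarities with a given multiplier, so $t \leqs 2$ for skew involutions. The group $P_0$ contains at most $md+1$ reflections. An involution of support $2$ is $-1$ on one plane, or it interchanges two planes, or it is a product of reflections in two different summands. The number of these is at most
\[
m+md+\tbinom{m}{2}d^2+md \leqs \tfrac{1}{2}(md+1)^2.
\]
This gives the rows with $n \geqs 7$.

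For $n \leqs 6$ we also use the fact that the reflections in each $L_i$ ($i \geqs 1$) are equally divided between the two spinor norms. If $n=5$, then the involutions of support $2$ that negate a plane or interchange the planes are inner. This leaves $d$ outer involutions of support $1$, and $d^2/2+d$ of support $2$.

If $n=6$, then the number of involutions in $P_0$ with an $s$-dimensional $(-1)$-eigenspace is at most the coefficient of $w^s$ in $f(f^2+2dw^2)$, where $f = 1+dw+w^2$. For $s=1,2,3$, these coefficients are
\[
3d, \qquad 3d^2+2d+3, \qquad d^3+2d^2+6d,
\]
and the last one is halved on passing to $P$. Each of the two linear cosets contains at most $I(2)/2 = 2d+4$ skew involutions. If $\mu$ is a non-square and $g^2=\mu$, then $g$ is improper on each plane that it fixes. So $t \leqs d$, and there are at most $I(d)/2 = (d^3+2d^2)/2$ such involutions.
\end{proof}

\subsection{Completion of the proof}\label{ss:end}

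\begin{prop}\label{p:ss}
If $A \cap T$ is an $r'$-group, then $(A,B)$ is regular.
\end{prop}

\begin{proof}
First let $T = {}^2B_2(q)$ with $q \geqs 32$, or $T={}^2G_2(q)$ with $q \geqs 27$. For each odd prime $p \ne r$, the Sylow $p$-subgroups of $T$ are cyclic of order at most $2q$, and $Q_p(T) \leqs 12q/|T|$. For the Ree groups we also have $Q_2(T) \leqs 49/(q^2(q^2-q+1))$. So $\sum_{p \ne r}Q_p(T)<1/2$. Every outer automorphism of prime order is a field automorphism of odd order. We get $\eta_p \leqs 8q^{-4/3}$ for each prime divisor $p \ne r$ of $\log_r q$, while $\eta_r \leqs 2q^{-2}$. These bounds sum to less than $1/2$, as required.

In all other cases we verify \eqref{e:need}. We add the bounds from Lemmas \ref{l:r}, \ref{l:odd} and \ref{l:inv} for those types of automorphism that $T$ possesses, and compare the sum with $\theta$.

The term $(q+1)^{-1}$ in Lemma \ref{l:r}(iii) occurs only for untwisted groups of rank at least $3$, where $\theta \geqs 3/(q+3)$. By \eqref{e:I} and the inequality $d \leqs q+1$, all of the other terms are $O(q^{-2})$, whereas $\theta \geqs (q+1)^{-1}$ unless $T = {\rm U}_{2m+1}(q)$. In the latter case the terms are $O(q^{-3})$ and $\theta \geqs (q^2+1)^{-1}$. The terms involving $n$ decay exponentially with $n$. In each family the comparison is therefore an elementary calculation, which is closest for the smallest parameters. Table \ref{tab:check} records the closest cases, with the sums rounded up and $\theta$ rounded down. The groups for which these estimates are insufficient were placed in \eqref{e:small}.

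For example, if $T = {\rm U}_4(7) \cong {\rm P\Omega}_6^-(7)$, then only involutions arise. Here $d=8$ and
\[
\eta_2 \leqs \frac{2 \cdot 12^2}{8379}+\frac{4 \cdot 211^2}{7^8}+\frac{4 \cdot 20^2}{7^6}+\frac{10 \cdot 344^2}{7^9} < 0.109 < \frac{8}{57} = \theta. \qedhere
\]
\end{proof}

\begin{table}[ht]
\[
\begin{array}{lll@{\qquad}lll} \hline
T & \mbox{Sum} & \theta & T & \mbox{Sum} & \theta \\ \hline
{\rm L}_4(4) & 0.325 & 0.428 & {\rm U}_8(2) & 0.334 & 0.555 \\
{\rm U}_4(5) & 0.138 & 0.193 & {\rm PSp}_4(7) & 0.109 & 0.222 \\
{\rm U}_4(7) & 0.109 & 0.140 & {\rm PSp}_4(9) & 0.124 & 0.181 \\
{\rm U}_4(9) & 0.088 & 0.109 & {\rm PSp}_8(3) & 0.297 & 0.571 \\
{\rm U}_5(3) & 0.118 & 0.129 & \Omega_8^+(4) & 0.388 & 0.500 \\
{\rm U}_5(4) & 0.049 & 0.072 & {}^3D_4(4) & 0.125 & 0.209 \\
{\rm U}_6(3) & 0.198 & 0.357 & {}^2E_6(2) & 0.514 & 0.600 \\ \hline
\end{array}
\]
\caption{The inequality \eqref{e:need} for small parameters}
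\label{tab:check}
\end{table}

Propositions \ref{p:uni} and \ref{p:ss} prove Theorem \ref{t:lie}, and this completes the inductive proof of Theorem \ref{t:as}. Theorem \ref{t:main} now follows from Theorem \ref{t:red}.

Taking $D_p = O_p(G)$ shows that (i) implies (ii) in Corollary \ref{c:fit}, and the converse follows by taking $A=B$ to be a Sylow subgroup. Finally, Corollary \ref{c:hall} is the case of Theorem \ref{t:main} in which $A=B=P_1 \times \cdots \times P_k$ and every $D_p$ has minimal order.

\end{document}
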